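\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[round,authoryear]{natbib}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathsf T}
\newcommand{\diag}{\operatorname{diag}}
\title{The existence spectrum of weighing matrices whose weight has a prescribed odd part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
A weighing matrix $W(n,k)$ has order $n$, entries $0,\pm1$, and mutually orthogonal rows with $k$ nonzero entries each. It is conjectured to exist whenever $4\mid n$ and $k\le n$, and whenever $n\equiv2\pmod4$ and $k<n$ is a sum of two squares. We prove both statements outside a range of orders whose length depends only on the odd part of the weight. If $k=2^tm$ with $m$ odd, they hold for all $n\ge k+Cm^{18}$, where $C$ is an absolute constant. For each $m$, the number of undecided even orders therefore stays bounded as the weight grows. No condition is placed on the odd divisors of $n$. The construction needs only one starting matrix of weight $m$, such as the matrix given by a periodic complementary ternary pair of odd length. It also gives skew-symmetric and symmetric weighing matrices in the same range, with a larger constant, when $8\mid n$. The orders between $k$ and $k+Cm^{18}$ are not decided.
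\end{abstract}

\section{Introduction}
A \emph{weighing matrix} $W(n,k)$ of order $n$ and weight $k$ is an $n\times n$ matrix $W$ over $\{0,1,-1\}$ with $WW^{\T}=kI$. The \emph{existence spectrum} of $k$ is the set of orders for which one exists. Besides $n\ge k$, there are two classical restrictions \citep{GS1979}. If $n\equiv2\pmod4$, then $k$ is a sum of two squares. If $n$ is odd, then $k$ is a square and
\begin{equation}\label{eq:odd}
 (n-k)^2-(n-k)+1\ge n.
\end{equation}
The weighing matrix conjectures assert existence for all $k\le n$ when $4\mid n$, and for all sums of two squares $k<n$ when $n\equiv2\pmod4$ \citep{GS1979,KS1999}. The first contains the Hadamard conjecture. It has been verified for $n\le108$ \citep{MQ2026}. We prove both conjectures whenever $n-k$ exceeds a quantity that depends only on the odd part of $k$.

Most attempts on the second conjecture use sequences. Two ternary sequences of length $v$ form a \emph{periodic complementary pair} of weight $k$ if their circulants satisfy $AA^{\T}+BB^{\T}=kI$. In that case
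\begin{equation}\label{eq:array}
 \begin{pmatrix}A&B\\-B^{\T}&A^{\T}\end{pmatrix}
\end{equation}
is a $W(2v,k)$. A Golay pair of length $k/2$, padded with zeros, gives such a pair at every length $v\ge k/2$. No aperiodic ternary pair is available when $k$ has a prime factor congruent to $3$ modulo $4$ \citep{EKS1990,CK2001}. \citet{GSt2026} determined all periodic pairs of weight nine and showed that none has prime length greater than $43$. Thus two circulants cannot reach every order that the conjecture predicts.

The general existence results are of two kinds. For a fixed weight, both conjectures hold for all sufficiently large orders \citep{GW1975,GS1979}. The proofs use direct sums and give no control near $n=k$. Results near $n=k$ instead fix the odd part of the \emph{order} and take a large power of two. This is the form of the theorem of \citet{S1976} on Hadamard matrices, of its improvement by \citet{C1995a}, and of the theorem of \citet{V2026} on skew Hadamard matrices. These do not reach orders congruent to $2$ modulo $4$ or to $4$ modulo $8$. \citet{Y2026} treats every multiple of four, but obtains $n-O(n^{3/4})$ orthogonal sign rows rather than a square matrix. Here we fix the odd part of the \emph{weight} and let the order be any even number.

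\begin{definition}\label{def:admissible}
An even order $n$ is \emph{admissible} for $k$ if $4\mid n$ or if $k$ is a sum of two squares. A matrix indexed by $\Z/n\Z$ has \emph{bandwidth at most $b$} if the differences $y-x$, over its nonzero positions $(x,y)$, lie among at most $b$ consecutive residues. A \emph{seed} is a weighing matrix of even order $N$, indexed by $0,\ldots,N-1$, whose set of nonzero positions is invariant under $(x,y)\mapsto(N-1-x,N-1-y)$.
\end{definition}

Admissibility for $k$ depends only on the odd part of $k$. The main result says that the same is true of a sufficient distance from $k$ to $n$.

\begin{theorem}\label{thm:main}
There is a positive integer $C$ with the following property. Let $k=2^tm$, where $m$ is odd and $t\ge0$, and let $n\ge k+Cm^{18}$ be even. A $W(n,k)$ exists if and only if $n$ is admissible for $k$. In that case it can be chosen with bandwidth at most $k+Cm^{18}$.
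\end{theorem}

If $k$ is not a square, odd orders are impossible, and the theorem determines the entire spectrum apart from at most $Cm^{18}$ orders. If $k$ is a square, \eqref{eq:odd} shows that no bound independent of $t$ can hold for odd orders. Theorem~\ref{thm:main} follows from a statement that converts one seed into matrices of all the required orders.

\begin{theorem}\label{thm:transfer}
There is an absolute constant $C_0$ with the following property. Suppose that a seed $W(N,m)$ exists. Let $t\ge0$ and put
\[
 b=2^tm+C_0m^{3/2}N^4.
\]
If $n\ge b$ is divisible by the largest power of two dividing $N$, then there is a $W(n,2^tm)$ of bandwidth at most $b$.
\end{theorem}

The proof uses matrices of Laurent polynomials. We place the nonzero entries of the seed at distinct exponents and fill the unused exponents with auxiliary matrices. Combining rows then gives a matrix in which every row uses each exponent of an interval exactly once. Its size is congruent to $N$ modulo a power of two. Finally, two such matrices, of different sizes, act on two evenly interleaved sets of rows of a Golay matrix of order $n$. Rows with nearly equal supports are treated as interchangeable. This costs a number of zeros per row that does not depend on $t$, and it removes any need for $n$ to have convenient divisors.

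Several ingredients are known. Multiplying weighing matrices so that no terms overlap is the principle of weaving \citep{C1995b}. The use of complementary sequences with anticommuting matrices goes back to \citet{C1995a}, and Lemma~\ref{lem:filler} is a sparse form of a construction of \citet{V2026}. The estimate behind Lemma~\ref{lem:golay} is recalled by \citet{Y2026}, who refers to \citet{M2026}. The new steps are the completion in Section~\ref{sec:gapless} and the interleaving in Section~\ref{sec:interleave}.

Theorem~\ref{thm:transfer} gives a further use for periodic complementary pairs. One pair at one odd length is enough to reach all large even orders.

\begin{corollary}\label{cor:pair}
If there is a periodic complementary ternary pair of odd length $v$ and weight $m$, then a $W(n,2^tm)$ exists for every $t\ge0$ and every even $n\ge2^tm+16C_0m^{3/2}v^4$.
\end{corollary}
\begin{proof}
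Reversing the rows and columns of a circulant transposes it. The same operation on \eqref{eq:array} therefore only changes the signs of its off-diagonal blocks. Hence \eqref{eq:array} is a seed of order $2v$. Apply Theorem~\ref{thm:transfer}.
\end{proof}

For example, the pair $(-1,1,1,1,1)$, $(1,1,-1,0,-1)$, listed by \citet{GSt2026}, settles all but a bounded number of even orders for each weight $9\cdot2^t$.

We do not prove either conjecture in full. The orders $k\le n<k+Cm^{18}$ are left open, and this range is short relative to $k$ only when $2^t$ is large compared with $m$. No new Hadamard order is claimed.

\section{Preliminaries and polynomial matrices}\label{sec:prelim}
Intervals $[a,b)$ consist of integers. For a matrix $X$ over $\Z[z,z^{-1}]$, put $X^*(z)=X(z^{-1})^{\T}$. A square matrix is \emph{paraunitary of weight $w$} if $XX^*=wI$. Its \emph{size} is its number of rows. Rows $r,r'$ are orthogonal if $r(r')^*=0$, and the \emph{norm} of $r$ is $rr^*$. Multiplying rows by powers of $z$, replacing $z$ by a positive power of $z$, and taking direct sums of matrices of equal weight all preserve paraunitarity and weight.

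\begin{definition}\label{def:cover}
A set of rows \emph{covers} a finite set $E\subset\Z$ if all coefficients in these rows are $0,\pm1$, every element of $E$ is the exponent of exactly one nonzero term in these rows, and no other exponent occurs. A paraunitary matrix has \emph{span $\sigma$} if each row, taken alone, covers a subset of $[0,\sigma)$. A paraunitary matrix of weight $w$ and span $w$ is \emph{gapless}.
\end{definition}

If a row of norm $w$ covers $E$, then $|E|=w$, by comparing constant coefficients. Thus every row of a gapless matrix of weight $w$ covers $[0,w)$.

A \emph{Golay pair} of length $\lambda$ consists of polynomials $P,Q$ with coefficients $\pm1$ on $[0,\lambda)$, and zero elsewhere, such that $PP^*+QQ^*=2\lambda$. We then call $\lambda$ a \emph{Golay number}. All integers $2^i10^j$ with $i,j\ge0$ are Golay numbers \citep{G1961,T1974}. The polynomials $f=(P+Q)/2$ and $f'=(P-Q)/2$ have coefficients $0,\pm1$, their supports partition $[0,\lambda)$, and
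\begin{equation}\label{eq:halves}
 ff^*+f'(f')^*=\lambda.
\end{equation}

The next lemma fixes the size of the auxiliary matrices.

\begin{lemma}\label{lem:golay}
There is an absolute constant $C_1$ such that, for every positive integer $m$, some power of two $d$ with $2\le d\le C_1m^{1/6}$ has the following property. Every positive integer $x\le dm$ is a sum of at most $\frac12\log_2d$ Golay numbers.
\end{lemma}
\begin{proof}
Since $\log_210$ is irrational, its nonnegative multiples are dense modulo one. Hence there is an $x_0$ such that, for every $x\ge x_0$, some number $2^i10^j$ lies between $(1-2^{-14})x$ and $x$. Subtract such numbers repeatedly until the remainder is smaller than $x_0$, and finish with ones. This writes any positive integer $x$ as a sum of at most $\frac1{14}\log_2x+c_0$ Golay numbers, for an absolute constant $c_0\ge1$. Let $d$ be the least power of two with $\log_2d\ge\frac16\log_2m+\frac73c_0$. Then $\frac1{14}\log_2(dm)+c_0\le\frac12\log_2d$.
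\end{proof}

To obtain a gapless matrix, it is enough that groups of rows cover intervals. The groups may have different sizes, which is what will allow a total size congruent to $2$ modulo $4$.

\begin{lemma}\label{lem:groups}
Let $X$ be paraunitary of weight $w$, and let $h\ge2$ be a power of two. Suppose that the rows of $X$ are partitioned into groups, that each group covers an interval, and that each group size is a power of two between $2$ and $h$. Then there is a gapless matrix of weight $hw$ with the same size as $X$.
\end{lemma}
\begin{proof}
Consider a group of $a$ rows. Its interval has length $aw$, and after multiplying the group by a power of $z$ we may take it to be $[0,aw)$. Multiply the group on the left by a Sylvester Hadamard matrix of order $a$. The new rows are orthogonal, have norm $aw$, and each covers $[0,aw)$.

If two orthogonal rows $r,r'$ have norm $\lambda$ and each covers $[0,\lambda)$, then
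\[
 r+z^\lambda r',\qquad r-z^\lambda r'
\]
are orthogonal, have norm $2\lambda$, and each covers $[0,2\lambda)$. Pair the rows of the group and apply this step $\log_2(h/a)$ times. Each row now has norm $hw$ and covers $[0,hw)$. Rows from different groups remain orthogonal throughout.
\end{proof}

\section{Covering symmetric sets of exponents}\label{sec:filler}
To fill the exponents left unused by a seed, we need matrices that can reach an isolated exponent while placing all their other terms in long intervals. Their size must be a fixed power of two, independent of where these exponents lie. From now on, $d$ denotes the number associated with $m$ in Lemma~\ref{lem:golay}.

\begin{lemma}\label{lem:filler}
Let $T\subset\Z$ be the disjoint union of one integer and a possibly empty interval of length at most $dm$. Let $c$ be an integer such that $T$ and $c-T$ are disjoint. There is a paraunitary matrix of size $2d$ and weight $|T|$ whose rows split into $d$ pairs, each pair covering $T\cup(c-T)$.
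\end{lemma}
\begin{proof}
Put $r=1+\log_2d$. Cut the interval into at most $\frac12\log_2d$ pieces of Golay length, and use translates of the two polynomials in \eqref{eq:halves} on each piece. Use a monomial for the remaining integer. Adding zero polynomials if necessary, we obtain Laurent polynomials $f_1,\ldots,f_r$ with coefficients $0,\pm1$. Their supports are disjoint and have union $T$, and $\sum_if_if_i^*=|T|$.

Define the Jordan--Wigner matrices of order $2^r=2d$ by
\[
 L_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}
 \otimes\begin{pmatrix}0&1\\0&0\end{pmatrix}\otimes I_2^{\otimes(r-i)}
 \qquad(1\le i\le r).
\]
For all $i,j$ they satisfy $L_iL_j+L_jL_i=0$ and $L_iL_j^{\T}+L_j^{\T}L_i=\delta_{ij}I$. Therefore $Y=\sum_if_iL_i$ satisfies
\[
 Y^2=0,\qquad
 YY^*+Y^*Y=\sum_{i,j}f_if_j^*(L_iL_j^{\T}+L_j^{\T}L_i)=|T|I.
\]
For $F=Y+z^cY^*$ it follows that
\[
 FF^*=YY^*+Y^*Y+z^{-c}Y^2+z^c(Y^*)^2=|T|I.
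\]
Index the rows by binary words of length $r$. The row of a word $x$ has, in the column obtained by changing its $i$th digit, the entry $\pm f_i$ if $x_i=0$ and the entry $\pm z^cf_i^*$ if $x_i=1$. Its other entries are zero. The rows of two complementary words thus contain, up to sign, each $f_i$ and each $z^cf_i^*$ exactly once. Together they cover $T\cup(c-T)$.
\end{proof}

In particular, for $1\le x\le dm$ we may take $T=[0,x)$ and $c=2x-1$. We denote the resulting matrix by $F_x$. It has size $2d$ and weight $x$, and each of its $d$ pairs of rows covers $[0,2x)$.

\section{Gapless matrices from a single seed}\label{sec:gapless}
The seed is used exactly once in the following construction. Every other summand has size $2d$, so the order of the seed is retained modulo $2d$.

\begin{theorem}\label{thm:gapless}
Suppose that a seed $W(N,m)$ exists. There is a power of two $h\le2dN^2$ for which gapless matrices of weight $hdm$ exist in two sizes: the size $2d$, and a size $\ell\le3dN^2$ with $\ell\equiv N\pmod{2d}$.
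\end{theorem}
\begin{proof}
\noindent\textbf{Placing the seed.}
Write the seed as $(s_{xy})_{0\le x,y<N}$, and put
\[
 E=\{Nx+y:s_{xy}\ne0\}\subseteq[0,N^2),\qquad c=N^2-1.
\]
The symmetry in Definition~\ref{def:admissible} says that $E=c-E$. Apply Lemma~\ref{lem:groups} to $\diag(1,z,1,z,\ldots,1,z)$, with consecutive rows paired, to obtain a gapless matrix of size $N$ and weight $d$. Call its rows $G_0,\ldots,G_{N-1}$. The rows
\[
 \sum_{y=0}^{N-1}s_{xy}z^{d(Nx+y)}G_y\qquad(0\le x<N)
\]
form a paraunitary matrix $S$ of weight $dm$. Together they cover $dE+[0,d)$.

\medskip\noindent\textbf{Filling the unused exponents.}
Since $c$ is odd, the complement of $E$ in $[0,N^2)$ splits into $M=N(N-m)/2$ pairs $\{e_j,c-e_j\}$, where $1\le j\le M$. Put $\lambda=dm-1$ and
\[
 T_j=\{e_j\}\cup\bigl[N^2+(j-1)\lambda,\ N^2+j\lambda\bigr).
\]
Then $|T_j|=dm$ and
\[
 c-T_j=\{c-e_j\}\cup\bigl[-j\lambda,\ -(j-1)\lambda\bigr).
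\]
The set $E$ and the $2M$ sets $T_j$, $c-T_j$ partition the interval $[-M\lambda,N^2+M\lambda)$.

For each $j$, take the matrix of Lemma~\ref{lem:filler} for $T_j$ and $c$. Replace $z$ by $z^d$, and multiply its $d$ pairs of rows by $1,z,\ldots,z^{d-1}$, respectively. The resulting matrix $S_j$ has weight $dm$, and its rows together cover
\[
 d\bigl(T_j\cup(c-T_j)\bigr)+[0,d).
\]
Consequently, the rows of $S\oplus S_1\oplus\cdots\oplus S_M$ together cover an interval. Their number is the even integer
\[
 \ell_0=N+2dM=N+dN(N-m)\le dN^2.
\]

\medskip\noindent\textbf{Forming the groups.}
Let $h$ be the least power of two with $h\ge\ell_0$. Adjoin $\lceil(h-\ell_0)/(2d)\rceil$ copies of $F_{dm}$ as further direct summands. The total size $\ell$ satisfies
\[
 \ell\equiv N\pmod{2d},\qquad \ell<h+2d\le3dN^2.
\]
Each pair of new rows covers an interval. Choose $(h-\ell_0)/2$ of these pairs and multiply them by powers of $z$ so that their intervals follow, without gaps, the interval covered by the first $\ell_0$ rows. This gives one group of $h$ rows covering an interval. Let each remaining pair be a group by itself. Lemma~\ref{lem:groups} gives a gapless matrix of size $\ell$ and weight $hdm$. The same lemma, applied to the pairs of rows of a single copy of $F_{dm}$, gives the matrix of size $2d$.
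\end{proof}

\section{Interleaving at an arbitrary order}\label{sec:interleave}
A polynomial matrix of size $\ell$ gives block circulants only in orders divisible by $\ell$. Two sizes give all large multiples of their greatest common divisor, but a direct sum leaves large blocks of zeros. We avoid these blocks by interleaving the two summands and then multiplying by a Golay matrix, whose rows run across both.

\begin{proposition}\label{prop:interleave}
Let $X_1,X_2$ be paraunitary matrices of weight $w$ and span $\sigma$, with sizes $\ell_1,\ell_2\le L$. Let $g\ge1$ be a power of two, and put
\[
 b=\sigma(g+8L).
\]
If $n\ge\max(b,2\ell_1\ell_2)$ is even and divisible by $\gcd(\ell_1,\ell_2)$, then there is a $W(n,gw)$ of bandwidth at most $b$.
\end{proposition}
\begin{proof}
\noindent\textbf{The Golay matrix.}
There is a $W(n,g)$, denoted by $V$, whose row $y$ is supported in $[y-1,y+g)$ modulo $n$. For $g=1$ take $V=I$. Otherwise, take a Golay pair $P,Q$ of length $g/2$ and substitute the cyclic shift of order $n/2$ for $z$ in
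\[
 \begin{pmatrix}P&Q\\-z^{g/2-1}Q^*&z^{g/2-1}P^*\end{pmatrix}.
\]
Interlace the two halves of the rows, and likewise of the columns. Rows $2u$ and $2u+1$ then have support $[2u,2u+g)$.

\medskip\noindent\textbf{Two evenly spaced sets.}
The integers $n_1$ with $\ell_1\mid n_1$ and $\ell_2\mid n-n_1$ form an arithmetic progression of difference $\operatorname{lcm}(\ell_1,\ell_2)\le n/2$. Choose one with $n/4\le n_1\le3n/4$, and put $n_2=n-n_1$. Define
\[
 Z_1=\bigl\{x\in\Z:\lfloor(x+1)n_1/n\rfloor>\lfloor xn_1/n\rfloor\bigr\},
 \qquad Z_2=\Z\setminus Z_1.
\]
Both sets have period $n$, and $Z_i$ has $n_i$ elements in each period. The number of elements of $Z_i$ in an interval of length $\lambda$ differs from $\lambda n_i/n$ by less than one. Let $\phi_i:\Z\to Z_i$ be an increasing bijection. It follows that $\phi_i(j+n_i)=\phi_i(j)+n$ and
\begin{equation}\label{eq:spacing}
 \left|\phi_i(j')-\phi_i(j)-\frac n{n_i}(j'-j)\right|<\frac n{n_i}
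 \qquad(j,j'\in\Z).
\end{equation}

\medskip\noindent\textbf{The product.}
Put $c_i=n_i/\ell_i$ and $a_i=\lceil gc_i/n\rceil+1$. Then
\begin{equation}\label{eq:steps}
 \frac n{c_i}\le4L,\qquad
 \frac n{c_i}(a_i-1)\ge g,\qquad
 \frac n{c_i}\,a_i\le g+8L.
\end{equation}
Write $X_i=\sum_sX_{i,s}z^s$. Let $R_i$ be the permutation matrix of order $c_i$ with ones in positions $(u,u+1)$, and put
\[
 \Sigma_i=\sum_sR_i^{a_is}\otimes X_{i,s}.
\]
Paraunitarity gives $\Sigma_i\Sigma_i^{\T}=wI$. Number the row or column $(u,\alpha)$ of $\Sigma_i$ by $\ell_iu+\alpha$, where $0\le\alpha<\ell_i$, and identify it with the residue of $\phi_i(\ell_iu+\alpha)$ modulo $n$. The direct sum of $\Sigma_1$ and $\Sigma_2$ then becomes a matrix $\Sigma$ indexed by $\Z/n\Z$. The product $W=\Sigma V$ satisfies $WW^{\T}=gwI$. It remains to examine its entries.

\medskip\noindent\textbf{Entries and bandwidth.}
Fix a row $x=\phi_i(\ell_iu+\alpha)$. Row $\alpha$ of $X_i$ covers a set $E\subseteq[0,\sigma)$. For $s\in E$, let $\beta_s$ be the unique column in which the exponent $s$ occurs. Row $x$ of $W$ is a signed sum of the rows of $V$ with indices
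\[
 y_s=\phi_i\bigl(\ell_i(u+a_is)+\beta_s\bigr)\qquad(s\in E),
\]
taken modulo $n$. If $s<s'$, the two arguments of $\phi_i$ differ by at least $\ell_i(a_i-1)+1$. Equations \eqref{eq:spacing} and \eqref{eq:steps} give
\[
 y_{s'}-y_s>\frac n{c_i}(a_i-1)\ge g.
\]
The intervals $[y_s-1,y_s+g)$ are therefore pairwise disjoint in $\Z$. Since $|\beta_s-\alpha|\le\ell_i-1$, the same equations give
\[
 -4L\le-\frac n{c_i}<y_s-x<\frac n{c_i}\bigl(a_i(\sigma-1)+1\bigr)\le b-g-4L.
\]
All these intervals thus lie in $[x-4L,x+b-4L)$, which has length $b\le n$. They remain disjoint modulo $n$. Hence $W$ has entries $0,\pm1$, and its nonzero positions $(x,y)$ have $y-x\in[-4L,b-4L)$ modulo $n$.
\end{proof}

For gapless matrices, $\sigma=w$ and $b-gw=8Lw$. The bandwidth bound then exceeds the weight by an amount independent of $g$. This is the reason for filling every unused exponent in Section~\ref{sec:gapless}.

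\section{Seeds and proof of the existence theorem}\label{sec:proof}
We first combine the two constructions. We then supply a seed of polynomial order for every weight.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Take $h$ and $\ell$ from Theorem~\ref{thm:gapless}, and put
\[
 e=48d^3N^4m\le48C_1^3m^{3/2}N^4.
\]
It suffices to construct a $W(n,2^tm)$ of bandwidth at most $2^tm+e$ whenever $n\ge2^tm+e$ and $n$ has the stated divisibility. Such an $n$ is even and is divisible by $\gcd(N,2d)=\gcd(\ell,2d)$.

Suppose that $2^t\ge hd$. Apply Proposition~\ref{prop:interleave} to the two gapless matrices, with
\[
 w=\sigma=hdm\le2d^2N^2m,\qquad g=\frac{2^t}{hd},\qquad L=3dN^2.
\]
Here $gw=2^tm$ and $\sigma(g+8L)\le2^tm+e$. Twice the product of the sizes is at most $12d^2N^2\le e$. The hypotheses therefore hold.

Suppose instead that $2^t<hd$. Multiplying the seed on the right by $\diag(1,z,\ldots,z^{N-1})$ gives a paraunitary matrix of size $N$, weight $m$ and span $N$. The matrix $F_m$ has size $2d$, weight $m$ and span $2m$. Since $m\le N$, we may apply Proposition~\ref{prop:interleave} to these two matrices with $\sigma=2N$, $g=2^t$ and $L=dN$. Now
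\[
 \sigma(g+8L)\le4d^2N^3+16dN^2\le e,
\]
and twice the product of the sizes is $4dN\le e$. This gives the required matrix in the remaining case.
\end{proof}

The seeds come from the usual substitution of commuting matrices in an array. We use the theorem of \citet{WW1975} that a circulant $W(q^2+q+1,q^2)$ exists for every prime power $q$.

\begin{lemma}\label{lem:seed}
For every positive integer $m$ there is a seed $W(N,m)$ with $N\equiv4\pmod8$ and $N=O(m^{33/8})$. If $m$ is a sum of two squares, there is also one with $N\equiv2\pmod4$ and the same bound.
\end{lemma}
\begin{proof}
Reversing the columns of a circulant makes it symmetric. For a positive integer $a$, take the Kronecker product of the resulting symmetric matrices $W(q^2+q+1,q^2)$ over the prime powers $q$ that exactly divide $a$. This is a symmetric weighing matrix of weight $a^2$ and odd order. If $a$ has $j$ distinct prime factors, its order is at most $2^ja^2=O(a^{33/16})$, by the divisor bound. For $a=0$ use the zero matrix of order one.

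Write $m=a_1^2+a_2^2+a_3^2+a_4^2$, and let the four corresponding matrices act on separate factors of a fourfold tensor product. We obtain commuting symmetric matrices $A_1,\ldots,A_4$, with entries $0,\pm1$ and $A_i^2=a_i^2I$. Their common order is odd and is $O(m^{33/8})$. The Williamson array
\[
 \begin{pmatrix}
 A_1&A_2&A_3&A_4\\
 -A_2&A_1&-A_4&A_3\\
 -A_3&A_4&A_1&-A_2\\
 -A_4&-A_3&A_2&A_1
 \end{pmatrix}
\]
is a weighing matrix of weight $m$ and order congruent to $4$ modulo $8$. If $m$ is a sum of two squares, take $a_3=a_4=0$ and keep the upper left $2\times2$ array of blocks.

In either case, reversing the order of the block rows and block columns, without changing indices inside the blocks, preserves the nonzero positions. This is an involution of the index set with no fixed point. Number the indices so that it becomes $x\mapsto N-1-x$. The matrix is then a seed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
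Necessity is the classical condition stated in the introduction. Suppose that $n$ is admissible for $k$. If $m$ is a sum of two squares, take the seed of Lemma~\ref{lem:seed} with $N\equiv2\pmod4$. Otherwise $4\mid n$, and we take the seed with $N\equiv4\pmod8$. In both cases the largest power of two dividing $N$ divides $n$, and
\[
 m^{3/2}N^4=O(m^{3/2+33/2})=O(m^{18}).
\]
Theorem~\ref{thm:transfer} gives the result.
\end{proof}

\section{Consequences for skew, symmetric and two-circulant matrices}\label{sec:consequences}
The skew weighing matrix conjecture asks for a skew-symmetric $W(n,k)$ whenever $8\mid n$ and $k<n$ \citep{GS1979,KS1999}. Ordinary doubling of a weighing matrix reaches only $k\le n/2$. The bandwidth in Theorem~\ref{thm:main} removes this loss, because a matrix supported on fewer than half of the cyclic diagonals can be shifted away from its transpose. The same argument gives some odd weights.

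\begin{corollary}\label{cor:skew}
Let $k=2^tm$ with $m$ odd, and let $n\ge k+6Cm^{18}$. Suppose that $8\mid n$, or that $4\mid n$ and $m$ is a sum of two squares. Then there exist a skew-symmetric $W(n,k)$, a symmetric $W(n,k)$ with zero diagonal, and a $W(n,k+1)$.
\end{corollary}
\begin{proof}
The order $n/2$ is admissible for every weight with odd part $m$. If $t\le1$, then $k\le2m$ and $n/2\ge k+Cm^{18}$. Take $W=W(n/2,k)$ from Theorem~\ref{thm:main}, and put
\[
 S_\pm=\begin{pmatrix}0&W\\ \pm W^{\T}&0\end{pmatrix}.
\]

If $t\ge2$, put $b=k/4+Cm^{18}$, so that $n/2\ge2b+1$. Take $W=W(n/2,k/4)$ of bandwidth at most $b$. After a cyclic shift of the columns, its nonzero positions $(x,y)$ have $y-x\in\{1,\ldots,b\}$ modulo $n/2$. Thus $W$ and $W^{\T}$ have disjoint supports and zero diagonals. With $u=(1,1)^{\T}$ and $v=(1,-1)^{\T}$, put
\[
 S_\pm=W\otimes uv^{\T}\pm W^{\T}\otimes vu^{\T}.
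\]
These matrices have entries $0,\pm1$. Since $u^{\T}v=0$,
\[
 S_\pm S_\pm^{\T}=\frac k4I\otimes(2uu^{\T}+2vv^{\T})=kI.
\]
In both cases $S_+$ is symmetric with zero diagonal and $S_-$ is skew-symmetric. Finally, $I+S_-$ is a $W(n,k+1)$.
\end{proof}

The matrices of Theorem~\ref{thm:main} cannot in general be replaced by the array \eqref{eq:array}. The following standard argument shows this for every weight with a prime factor congruent to $3$ modulo $4$, including all the weights $9\cdot2^t$.

\begin{proposition}\label{prop:circulant}
If $k$ has a prime factor congruent to $3$ modulo $4$, there is no periodic complementary ternary pair of weight $k$ and prime length $p>5^k$.
\end{proposition}
\begin{proof}
Suppose that such a pair exists. By the pigeonhole principle, some nonzero multiplier modulo $p$ sends all its $k$ nonzero positions to residues of absolute value less than $p/5$. This preserves complementarity. Differences of the new positions have absolute value less than $2p/5$, so two of them are congruent modulo $p$ only if they are equal. The pair is therefore aperiodically complementary. The weight of an aperiodic ternary complementary pair has no prime factor congruent to $3$ modulo $4$ \citep{EKS1990,CK2001}, a contradiction.
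\end{proof}

\section{Conclusion}
For weights with a prescribed odd part $m$, any counterexample to either weighing matrix conjecture has $n-k<Cm^{18}$. The same holds for the skew conjecture in orders divisible by eight, with a larger constant. This includes orders that are twice or four times a prime, and weights for which the two-circulant construction fails at all large prime lengths.

The argument separates the arithmetic of the weight from that of the order. The odd part of the weight is represented by one seed, which may be sparse and need exist at only one order. The order enters only in the interleaving step, where a bounded number of zeros per row absorbs all rounding. We have not tried to minimise the exponent $18$, and smaller seeds reduce it through Theorem~\ref{thm:transfer}. The method cannot close the remaining range, because it leaves a gap between consecutive Golay rows. Deciding the orders immediately above $k$ would require a different construction.

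\end{document}
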